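\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\R{\mathbb{R}}
\def\PP{{\mathrm P}}
\def\EE{{\mathrm E}}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\bp{\noindent{\it Proof.}\ }
\def\ep{\hfill $\Box$}

\begin{document}

\title{A short coupling proof of the asymptotic stability region of slotted-Aloha}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bordenave, McDonald and Proutiere showed that the stability region of buffered slotted-Aloha with many users is asymptotically the one computed as if the buffers were independent. Their proof goes through a mean field limit, the global stability of an infinite system of differential equations, a spectral gap estimate, and an induction on classes of users. We give an elementary proof that works directly on the system with $N$ users. For stability, we couple the buffers with queues served at constant rates, and compute the one-slot drift of the number of packets by which the buffers exceed these queues. For instability, we apply Jensen's inequality to the probability that the channel is idle. The proof allows arbitrary independent Markov modulated arrivals, needs no classes of users, and shows that a margin of order $\sqrt{(\log N)/N}$ on the rescaled arrival rates is enough.
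\end{abstract}

\section{Introduction}

Slotted-Aloha \cite{A70} is the most basic way for uncoordinated transmitters to share a channel: in every slot, each of them tosses a coin to decide whether to send. Once the transmitters have buffers, it is surprisingly hard to tell which traffic loads the protocol can carry. The rate at which one buffer drains depends on which other buffers are empty, and the joint law of the buffers is not known.

A natural approximation is to treat the buffers as independent. Bordenave, McDonald and Proutiere \cite[Theorem 1]{BMP} proved that the stability region obtained in this way becomes exact as the number of users grows. In this paper, we give a short proof of their theorem. It is self-contained, apart from strong laws of large numbers and basic facts on countable Markov chains.

\subsection{Model}

There are $N\ge 2$ users, each with an infinite buffer. Let $B_i(t)$ be the number of packets held by user $i$ when slot $t$ begins, and let $x_i(t)=1_{\{B_i(t)>0\}}$. If $x_i(t)=1$, user $i$ transmits with probability $p_i>0$, independently of everything else. A packet leaves when its user is the only one to transmit. Hence at most one packet leaves in each slot, and when $x(t)=x$ a packet leaves buffer $i$ with probability
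\begin{equation}\label{eq:dep}
p_i\,x_i\,q_i(x),\qquad\mbox{where}\quad q_i(x)=\prod_{k\neq i}(1-p_kx_k).
\end{equation}
As in \cite{BMP}, we assume throughout that
$$
\sum_i p_i\le 1 .
$$
We write $h=\max_i p_i$, so that $h<1$.

The arrivals of user $i$ are modulated by a stationary, irreducible and aperiodic Markov chain $A_i$ on a finite set $\cA$. When $A_i(t)=a$, a packet arrives during slot $t$ with probability $\lambda_{i,a}\in(0,1)$, and is counted in $B_i(t+1)$. Let $\xi_i(t)\in\{0,1\}$ be the number of such packets, and let $\lambda_i=\EE\,\xi_i(t)$ be the arrival rate. The processes $(A_i,\xi_i)$ are independent across users.

The Markov chain $Z(t)=(A_i(t),B_i(t))_{1\le i\le N}$ is irreducible and aperiodic. Indeed, $(A_1,\ldots,A_N)$ is so, and in any slot the vector $B$ can, with positive probability, stay unchanged, gain one packet in any chosen buffer, or lose one packet from any chosen non-empty buffer. The system is {\it stable}, written $\lambda\in\Lambda^N$, if $Z$ is ergodic, that is, positive recurrent. The stability region $\Lambda^N$ may depend on the modulating chains as well as on $p$.

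\subsection{Related work}

Tsybakov and Mikhailov \cite{TM79} raised the stability problem, and solved it for two users and for homogeneous systems. Bounds for more users were derived from dominant systems, in which some empty buffers send dummy packets \cite{RE88,LE99}. Szpankowski \cite{Szp94} gave an exact recursive condition, which involves the unknown stationary laws of smaller systems; see \cite{BJL08} for more general coupled queues. Anantharam \cite{Ana91} found the union over $p$ of the stability regions for a special model with correlated arrivals. Kompalli and Mazumdar \cite{KM09} obtained linear sufficient conditions from a Foster--Lyapunov criterion. A survey is given in \cite{XWW}, and mean field limits of related CSMA networks are studied in \cite{CBLW}.

The closest work is \cite{BMP}, which contains the only proof of the asymptotic result that we know of. That proof has three stages. The first establishes propagation of chaos, both on bounded time intervals and in equilibrium, with the proofs referred to \cite{BMP10}. The second shows that the limiting differential equations are globally stable, and needs the exponential ergodicity of Markov modulated queues, which is derived from Cheeger inequalities. The third returns to finite systems through an induction on the number of classes of users.

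We keep two ideas from the second stage of \cite{BMP}. One is that the total backlog drains at a rate close to $Ge^{-G}$ when the total attempt rate is $G$, and that this function increases on $[0,1]$. The other is to compare the buffers with queues of constant capacity. Our other tools are also classical. Coupling an interacting system with decoupled copies is standard in mean field theory \cite{Szn91}, and counting the discrepancies between coupled processes is standard for particle systems \cite{Lig76}. Lemma \ref{lem:loynes} below is the argument of Loynes \cite{Loy62}. Lemma \ref{lem:conc} is an instance of the Chernoff bound for negatively associated variables \cite{JP83,DR98}. We prove both in full.

\subsection{Contributions}

Our contribution is a proof of the theorem of \cite{BMP} with the following features.
\begin{itemize}
\item It is carried out at fixed $N$. None of the three stages above is needed. Their place is taken by a one-slot drift inequality (Lemma \ref{lem:drift}) for stability, and by a convexity inequality (Lemma \ref{lem:jensen}) for instability.
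\item It uses no mixing rate of the arrivals, so that fast and slow modulations are handled together. The users may all have different parameters.
\item It gives an explicit margin, which depends only on $N$ and on an upper bound for $N\max_ip_i$.
\end{itemize}

Section II recalls the approximate region and states the theorem. Section III constructs and analyzes the coupling. Section IV proves the two halves of the theorem, and Section V concludes.

\section{Approximate stability region}

\subsection{The region $\hat\Lambda^N$}

Suppose that the buffers were independent, buffer $i$ being non-empty with probability $\rho_i$. The throughput of user $i$ would be
$$
\sigma_i(\rho)=\rho_ip_i\prod_{k\neq i}(1-\rho_kp_k).
$$
Let $\partial=\{\rho\in[0,1]^N:\max_i\rho_i=1\}$ be the set of loads for which some buffer is saturated. The approximate stability region is
$$
\hat\Lambda^N=\big\{\lambda\in\R^N:\ \exists\rho\in\partial,\ \forall i,\ \lambda_i<\sigma_i(\rho)\big\}.
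$$
The definition in \cite{BMP} keeps only the positive vectors of this set; see Remark \ref{rem:bmp}.

We shall use the following bounds. If $0\le z_k\le p_k$ for all $k$, and $g=\sum_kz_k$, then for every $i$,
\begin{equation}\label{eq:exp}
(1-h)e^{-g}\ \le\ \prod_{k\neq i}(1-z_k)\ \le\ e^{h-g}.
\end{equation}
The upper bound follows from $1-z\le e^{-z}$. For the lower bound, use $1-z\ge(1-z^2)e^{-z}$ and $\prod_k(1-z_k^2)\ge1-\sum_kz_k^2\ge1-h$.

\subsection{Main result}

Let $1^N=(1/N,\ldots,1/N)$.

\medskip
\begin{theorem}\label{th:main}
Let $C\ge1$ be such that $p_i\le C/N$ for all $i$, and let
\begin{equation}\label{eq:eps}
\epsilon\ \ge\ 12\,C^2\sqrt{\frac{\log N}{N}} .
\end{equation}
(a) If $\lambda+\epsilon\cdot1^N\in\hat\Lambda^N$, then $\lambda\in\Lambda^N$.\\
(b) If $\lambda-\epsilon\cdot1^N\notin\hat\Lambda^N$, then $\lambda\notin\Lambda^N$. In fact, $\max_iB_i(t)$ almost surely grows linearly in $t$.
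\end{theorem}

\medskip
The proof of (a) has three steps.\\
(1) We couple the buffers $B_i$ with reference queues $Y_i$, which have the same arrivals and constant service rates.\\
(2) We show that the total attempt rate of the reference queues rarely exceeds a certain level.\\
(3) We show that, below this level, the excess $\sum_i(B_i-Y_i)^+$ has a negative drift whenever it is positive. Hence $B\le Y$ at least half of the time, which forces $Z$ to be positive recurrent.\\
The proof of (b) does not use the coupling.

\medskip
\begin{remark}[The theorem of \cite{BMP}]\label{rem:bmp}
In \cite{BMP}, the users fall into finitely many classes, and a user of class $v$ has $p_i=p_v/N$ and $\lambda_i=\lambda_v/N$. The modulating chains are either fast or slow (sequences of types 1 and 2), and $\lambda_{i,a}$ is positive and of order $1/N$. Theorem 1 there asserts that, for every small enough $\epsilon>0$, (a) and the first claim of (b) hold for all $N>N_\epsilon$. This follows from Theorem \ref{th:main} with $C=\max(1,\max_vp_v)$, because (\ref{eq:eps}) holds for all large $N$. When $\epsilon<\min_v\lambda_v$, both vectors $\lambda\pm\epsilon\cdot1^N$ are positive, so it makes no difference whether $\hat\Lambda^N$ is restricted to positive vectors.
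\end{remark}

\section{Coupling with constant-rate queues}

\subsection{Construction}

Let $I(t)$ and $U(t)$, $t\ge0$, be independent random variables, independent also of the arrivals and the modulating chains. The variable $U(t)$ is uniform on $[0,1]$. The variable $I(t)$ equals $i$ with probability $p_i$, and equals $0$ with the remaining probability $1-\sum_ip_i$. We think of $I(t)$ as the only user who is offered the channel in slot $t$.

Fix $\theta\in(0,1)$. Starting from $B(0)=Y(0)=0$, define
\begin{align*}
B_i(t+1)&=\big(B_i(t)-1_{\{I(t)=i,\ U(t)\le q_i(x(t))\}}\big)^++\xi_i(t),\\
Y_i(t+1)&=\big(Y_i(t)-\eta_i(t)\big)^++\xi_i(t),\qquad \eta_i(t)=1_{\{I(t)=i,\ U(t)\le\theta\}}.
\end{align*}
In the first recursion at most one packet leaves per slot, and the departure probabilities are those of (\ref{eq:dep}). So $(A,B)$ has the transition law of the Aloha chain $Z$. Each reference queue $Y_i$ is a single-server queue with i.i.d.\ Bernoulli services of mean $\theta p_i$.

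Let $y_i(t)=1_{\{Y_i(t)>0\}}$. The total attempt rates of the two systems, and the excess of the first over the second, are
$$
G(t)=\sum_ip_ix_i(t),\qquad H(t)=\sum_ip_iy_i(t),\qquad D(t)=\sum_i\big(B_i(t)-Y_i(t)\big)^+ .
$$
Note that $G(t)\le1$.

\subsection{The reference queues}

\begin{lemma}\label{lem:loynes}
If $\lambda_i<\theta p_i$, then the laws of $Y_i(t)$, $t\ge0$, are tight, and $\PP(Y_i(t)>0)\le\lambda_i/(\theta p_i)$ for all $t$.
\end{lemma}

\medskip
\bp Extend the stationary sequence $(\xi_i,\eta_i)$ to negative times. Unrolling the recursion and shifting time by $t$ shows that, for $t\ge1$, $Y_i(t)$ has the law of
$$
M_t=\max_{1\le k\le t}S_k,\qquad S_k=\sum_{r=1}^{k}\xi_i(-r)-\sum_{r=1}^{k-1}\eta_i(-r).
$$
Set $M_0=0$. The sequence $(M_t)_{t\ge0}$ is nondecreasing. Its limit is almost surely finite, because $S_k/k\to\lambda_i-\theta p_i<0$. This gives tightness. Since $\eta_i(t)$ is independent of $Y_i(t)$, monotonicity also gives
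$$
0\le\EE\,Y_i(t+1)-\EE\,Y_i(t)=\lambda_i-\theta p_i\,\PP(Y_i(t)>0),
$$
which is the second claim.
\ep

\medskip
The reference queues are not independent, since they share the variables $I(t)$. However, serving one of them only prevents the others from being served, and such dependence can only help in a Chernoff bound.

\medskip
\begin{lemma}\label{lem:conc}
Assume that $\lambda_i<\theta p_i$ for all $i$, and let $m=\sum_i\lambda_i/\theta$. For all $t\ge0$ and $\delta\in(0,1]$,
$$
\PP\big(H(t)>m+\delta\big)\le e^{-\delta^2/(4h)} .
$$
\end{lemma}

\medskip
\bp Let $s=\delta/(2h)$ and $f_i=e^{sp_iy_i(t)}$. We first show that
\begin{equation}\label{eq:neg}
\EE\prod_if_i\le\prod_i\EE f_i .
\end{equation}
For fixed arrivals, $f_i$ is a positive nonincreasing function of $\eta_i(0),\ldots,\eta_i(t-1)$. For $r=0,\ldots,t-1$ in turn, replace the vector $\eta(r)=(\eta_i(r))_i$ by a fresh vector of {\it independent} Bernoulli variables with the same means $\theta p_i$. Consider one such replacement, and condition on the arrivals and on all the other slots. We can then write $f_i=c_i(1-b_i\eta_i(r))$, with constants $c_i>0$ and $b_i\in[0,1]$. The original vector has at most one non-zero entry. So the conditional expectation of $\prod_i(f_i/c_i)$ changes from $1-\sum_ib_i\theta p_i$ to $\prod_i(1-b_i\theta p_i)$, which is at least as large. After the last replacement the $f_i$ are independent, and each has kept its law. This proves (\ref{eq:neg}).

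Since $sp_i\le1$, we have $e^{sp_i}-1\le sp_i+s^2p_i^2\le p_i(s+s^2h)$. By (\ref{eq:neg}), Lemma \ref{lem:loynes}, and the bound $m\le\sum_ip_i\le1$,
$$
\EE\,e^{sH(t)}\le\prod_i\Big(1+(e^{sp_i}-1)\frac{\lambda_i}{\theta p_i}\Big)\le e^{(s+s^2h)m}\le e^{sm+s^2h}.
$$
By Markov's inequality, the probability in the lemma is at most $e^{-s\delta+s^2h}=e^{-\delta^2/(4h)}$.
\ep

\subsection{Drift of the excess}

Let $\cF_t$ be generated by the entire arrival and modulating processes, together with $I(r),U(r)$ for $r<t$. Define
$$
\Delta(t)=\EE\big[D(t+1)-D(t)\,\big|\,\cF_t\big].
$$
The next lemma is the heart of the proof. When the channel is lightly loaded, each buffer is served faster than its reference queue. When it is heavily loaded, individual buffers are slow, but the total throughput is high, and this again drains the excess.

\medskip
\begin{lemma}\label{lem:drift}
Let $g\in[0,1]$ and $u=(1-h)e^{-g}$. Assume that $\theta=u-\delta$, where $0<\delta<u$. Then
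$$
\Delta(t)\le
\begin{cases}
-\delta\sum_ip_i1_{\{B_i(t)>Y_i(t)\}}&\mbox{if }G(t)\le g,\\[3pt]
u\,(H(t)-g)&\mbox{if }G(t)>g.
\end{cases}
$$
\end{lemma}

\medskip
\bp We drop the argument $t$, and write $q_i$ for $q_i(x)$. Arrivals do not change $B_i-Y_i$. This difference moves only if $I=i$, and then by at most one. Hence $\Delta=\sum_ip_id_i$, where $d_i$ is the mean change of $(B_i-Y_i)^+$ given $\cF_t$ and $I=i$:
$$
d_i=
\begin{cases}
\theta y_i-q_i&\mbox{if }B_i>Y_i,\\
(\theta-q_i)^+&\mbox{if }B_i=Y_i>0,\\
0&\mbox{if }B_i<Y_i\mbox{ or }B_i=Y_i=0.
\end{cases}
$$
By (\ref{eq:exp}) with $z_k=p_kx_k$, every $q_i$ is at least $q:=(1-h)e^{-G}$.

If $G\le g$, then $q_i\ge u=\theta+\delta$. So $d_i\le-\delta$ in the first case, and $d_i=0$ in the other two.

If $G>g$, then $q<u$, and we claim that
$$
d_i\le uy_i-qx_i .
$$
In the first case this holds because $x_i=1$. In the second, $x_i=y_i=1$ and $(\theta-q_i)^+\le u-q$. In the third, $y_i\ge x_i$, so the right-hand side is nonnegative. Now sum over $i$ with weights $p_i$. Since $g<G\le1$ and $v\mapsto ve^{-v}$ increases on $[0,1]$, we obtain
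$$
\Delta\le uH-(1-h)Ge^{-G}\le uH-(1-h)ge^{-g}=u(H-g),
$$
as required.
\ep

\section{Asymptotic stability}

We now prove Theorem \ref{th:main}. Since $N\log N\ge1$, condition (\ref{eq:eps}) implies
\begin{equation}\label{eq:eps2}
\epsilon\ge12\,C^2/N .
\end{equation}

\subsection{Sufficient ergodicity condition}

Assume that $\lambda_i+\epsilon/N<\sigma_i(\rho)$ for all $i$, for some $\rho\in\partial$. Set
$$
z_i=\rho_ip_i,\qquad g=\sum_iz_i,\qquad u=(1-h)e^{-g},\qquad\delta=\frac{\epsilon}{4C},\qquad\theta=u-\delta .
$$

\medskip
\noindent\underline{The parameters are admissible.}
As $\sigma_i(\rho)\le p_i$, we have $\epsilon/N<p_i\le C/N$ for all $i$. In particular $\delta<1/4$. By (\ref{eq:eps2}), $3h\le\delta$. Since $g\le1$, it follows that $u\ge11/(12e)>1/4$. Thus $u$ exceeds both $\delta$ and $h$, and $\theta\in(0,1)$. Moreover,
$$
e^{h-g}=u+e^{-g}(e^h-1+h)\le u+3h\le\theta+2\delta .
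$$
The upper bound in (\ref{eq:exp}) now gives
$$
\lambda_i+\frac{\epsilon}{N}<(\theta+2\delta)z_i\le\theta z_i+\frac{\epsilon}{2N}.
$$
Therefore $\lambda_i<\theta p_i$ for all $i$. Summing over $i$, we also get $m=\sum_i\lambda_i/\theta\le g-\epsilon/2\le g-2\delta$. So Lemmas \ref{lem:loynes}--\ref{lem:drift} apply. By Lemma \ref{lem:conc} and (\ref{eq:eps}),
\begin{equation}\label{eq:rare}
\PP\big(H(t)>g-\delta\big)\le\exp\Big(-\frac{\epsilon^2N}{64\,C^3}\Big)\le\frac1{N^2}\qquad\mbox{for all }t.
\end{equation}

\medskip
\noindent\underline{The reference queues dominate half of the time.}
Let $c=\delta\epsilon/N$. Then $c\le\delta p_i\le\delta u\le1$ for every $i$, and $c=\epsilon^2/(4CN)\ge4/N^2$ by (\ref{eq:eps}). When $H(t)\le g-\delta$, both cases of Lemma \ref{lem:drift} give $\Delta(t)\le-c\,1_{\{D(t)>0\}}$. Otherwise we still have $\Delta(t)\le1$. Hence
$$
\Delta(t)\le-c\,1_{\{D(t)>0\}}+2\cdot1_{\{H(t)>g-\delta\}} .
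$$
Take expectations and sum over $t<T$. As $D(0)=0$ and $D(T)\ge0$, (\ref{eq:rare}) yields
\begin{equation}\label{eq:half}
\frac1T\sum_{t=0}^{T-1}\PP\big(D(t)>0\big)\le\frac{2}{cN^2}\le\frac12\qquad\mbox{for all }T\ge1 .
\end{equation}

\medskip
\noindent\underline{Positive recurrence.}
By Lemma \ref{lem:loynes}, there is $K$ such that $\PP(\max_iY_i(t)>K)\le1/4$ for all $t$. If $D(t)=0$, then $B_i(t)\le Y_i(t)$ for all $i$. With (\ref{eq:half}), this gives
$$
\frac1T\sum_{t=0}^{T-1}\PP\big(\max_iB_i(t)\le K\big)\ge\frac14\qquad\mbox{for all }T\ge1 .
$$
Only finitely many states of $Z$ satisfy $\max_iB_i\le K$. For a transient or null recurrent irreducible chain, the probability of being in a given finite set at time $t$ tends to $0$. So $Z$ is positive recurrent, which proves (a).
\ep

\subsection{Necessary ergodicity condition}

We show that no joint law of the buffers, however correlated, can give throughputs much beyond $\hat\Lambda^N$.

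\medskip
\begin{lemma}\label{lem:jensen}
Let $x$ be any random vector in $\{0,1\}^N$, and let $\mu_i=\EE[p_ix_iq_i(x)]$. There exists $\rho\in\partial$ such that $\mu_i\le\sigma_i(\rho)+2h^2$ for all $i$.
\end{lemma}

\medskip
\bp Let $G=\sum_kp_kx_k$, and let $\Pi=\prod_k(1-p_kx_k)>0$ be the probability that the channel is idle given $x$. Define
$$
w=\EE\,\Pi,\qquad z_i=\frac{p_i\,\EE[x_i\Pi]}{w}\in[0,p_i],\qquad g=\sum_iz_i=\frac{\EE[G\Pi]}{w}.
$$
Since $x_i\Pi=(1-p_i)x_iq_i(x)$, we have $(1-p_i)\mu_i=wz_i$. Since $\Pi\le e^{-G}$, the convexity of the exponential gives
$$
1\ge\EE[\Pi e^{G}]\ge e^{g}\,\EE[\Pi(1+G-g)]=we^{g}.
$$
Hence $(1-h)\mu_i\le z_ie^{-g}$.

If $g=0$, then $\mu=0$ and any $\rho\in\partial$ will do. Otherwise, choose $\tau\ge1$ such that $\rho=(\tau z_i/p_i)_i$ belongs to $\partial$. Then $g\le\tau g\le1$, so that $ge^{-g}\le\tau ge^{-\tau g}$. By the lower bound in (\ref{eq:exp}), applied to $\tau z$,
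$$
(1-h)^2\mu_i\le(1-h)\,\tau z_i\,e^{-\tau g}\le\sigma_i(\rho).
$$
Thus $\mu_i-\sigma_i(\rho)\le2h\mu_i\le2h^2$.
\ep

\medskip
Assume now that $\lambda-\epsilon\cdot1^N\notin\hat\Lambda^N$, and start $Z$ from any state. Let
$$
\mu_i^T=\frac1T\sum_{t=0}^{T-1}p_i\,x_i(t)\,q_i(x(t)).
$$
By (\ref{eq:dep}), the number of departures from buffer $i$ before time $T$ differs from $T\mu_i^T$ by a martingale with bounded increments. The strong laws for such martingales and for the arrivals give, almost surely and for every $i$,
$$
B_i(T)/T=\lambda_i-\mu_i^T+o(1).
$$
For each $T$, apply Lemma \ref{lem:jensen} to the empirical distribution of $x(0),\ldots,x(T-1)$. It provides $\rho^T\in\partial$ such that $\mu_i^T\le\sigma_i(\rho^T)+2h^2$ for all $i$. By assumption, some index $i$ satisfies $\lambda_i-\epsilon/N\ge\sigma_i(\rho^T)$. Therefore, almost surely,
$$
\liminf_{T\to\infty}\ \frac1T\max_iB_i(T)\ \ge\ \frac{\epsilon}{N}-2h^2,
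$$
which is positive by (\ref{eq:eps2}). So $Z$ is transient, and (b) is proved.
\ep

\section{Conclusion}

The asymptotic stability region of slotted-Aloha can be identified without any mean field limit, and without showing that the buffers become independent. Concentration is needed only for a family of constant-rate queues, and one drift inequality carries their stability over to the real system.

The two halves of the proof lose different amounts. Part (b) only needs $\epsilon>2C^2/N$, whereas part (a) needs a margin of order $\sqrt{(\log N)/N}$. We do not know whether the latter order is necessary. Our bound also does not account for the accuracy that \cite{BMP} observed with very few users. Finally, we have not addressed the extensions outlined there to CSMA protocols and to systems with $\sum_ip_i>1$.

\end{document}
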